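# A short proof of the coverage theorem for APUB optimization, with its exact range of validity

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Gao and Hu [1] minimize a bootstrap upper confidence bound on an expected cost, the *average percentile upper bound* (APUB). Their main theorem asserts that the minimized bound covers the true cost of every minimizer with limiting probability at least $1-\alpha$. **As printed, this theorem is false**, even for linear costs and Gaussian data.

We compute the limiting coverage exactly, under weaker hypotheses, by a short self-contained argument. The asserted inequality holds for all $\alpha$ if and only if the true minimizers have at most two distinct standardized costs. For a unique minimizer, the limit is at least $1-\alpha/2$. The same argument proves both consistency theorems of [1] at full strength. It uses no Berry–Esseen bound, chaining, entropy estimate, functional central limit theorem or delta method.

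## 1. Setting and results

Let $K\subset\mathbb R^d$ be nonempty and compact. As in [1, Section 3], $K$ is the decision space. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. The cost $F(x,\xi)$ is measurable in $\xi$, with mean $\mu(x)$ and standard deviation $\sigma(x)$. Write $\hat\mu_N(x)$ and $\hat\sigma_N(x)$ for its mean and standard deviation under the empirical law of $\xi_1,\dots,\xi_N$.

For an integrable random variable $Y$ with quantile function $q$, and $0<\alpha\le1$, put
$$
\operatorname{CVaR}_\alpha(Y)=\frac1\alpha\int_{1-\alpha}^1q(u)\,du
=\inf_{t\in\mathbb R}\Big\{t+\frac1\alpha E(Y-t)_+\Big\}. \tag{1}
$$
The second equality is the Rockafellar–Uryasev formula [2]. It holds because $E(Y-t)_+\ge\int_{1-\alpha}^1(q(u)-t)\,du$, with equality at $t=q(1-\alpha)$, or in the limit $t\to-\infty$ if $\alpha=1$.

Draw $\zeta_1,\dots,\zeta_N$ independently from the empirical law, and let $\mu_N^*(x)=N^{-1}\sum_iF(x,\zeta_i)$. The APUB is
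$$
U_N(x)=\operatorname{CVaR}_\alpha\big(\mu_N^*(x)\mid \xi_1,\dots,\xi_N\big).
$$
Let $\vartheta$ and $S$ be the minimum and the set of minimizers of $\mu$ on $K$. Let $\hat\vartheta_N$ and $\hat S_N$ be those of $U_N$. The *coverage probability* is
$$
\beta_N=P\Big(\hat\vartheta_N\ge\max_{x\in\hat S_N}\mu(x)\Big).
$$

### The published statement

Theorem 3.4 of [1] asserts that
$$
\lim_{N\to\infty}\beta_N\ge1-\alpha\qquad\text{for all }\alpha\in(0,1] \tag{$\star$}
$$
under the following assumptions.

- **(A)** On an open convex set containing $K$, each $F(\cdot,\xi)$ is convex, and $\mu$ and $\sigma$ are finite.
- **(B)** $F(\cdot,\xi)$ is $L(\xi)$-Lipschitz on $K$, with $EL^3<\infty$. Also $E|F(x_0,\xi)|^3<\infty$ for some $x_0\in K$.
- **(C)** Both $\sigma$ and $1/\sigma$ are bounded on $K$.

Section 4 gives a counterexample, so the printed statement has no proof. We instead determine the limit in $(\star)$ for every instance and every $\alpha$.

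### Our results

Throughout, we assume:

- **(H)** $F(\cdot,\xi)$ is $L(\xi)$-Lipschitz on $K$, with $\ell^2:=EL^2<\infty$. Also $EF(x_0,\xi)^2<\infty$ for some $x_0\in K$.

Clearly (B) implies (H). So does (A) alone, as Section 5 shows. Under (H), both $\mu$ and $\sigma$ are $\ell$-Lipschitz.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $\bar\Phi=1-\Phi$, $z_\tau=\Phi^{-1}(1-\tau)$, and
$$
c_\alpha=\frac1\alpha\int_0^\alpha z_\tau\,d\tau .
$$
Thus $c_1=0$, and $c_\alpha=\phi(z_\alpha)/\alpha$ for $\alpha<1$.

When $\sigma>0$ on $S$, define the *standardized optimal costs*
$$
Y_s=\frac{F(s,\xi)-\vartheta}{\sigma(s)},\qquad s\in S.
$$
Let $(G_s)_{s\in S}$ be centered and jointly Gaussian, with $EG_sG_t=EY_sY_t$. For a nonempty finite set $T\subset S$, put $M_T=\max_{s\in T}G_s$.

**Theorem 1 (coverage).** *Assume (H) and $\sigma>0$ on $S$. For every $\alpha\in(0,1]$,*
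$$
\lim_{N\to\infty}\beta_N=p_\alpha:=\inf_T P(M_T\le c_\alpha),
$$
*where $T$ ranges over the nonempty finite subsets of $S$.*

**Corollary 2 (exact range of validity).** *Under the same hypotheses, let $k\le\infty$ be the number of distinct variables $Y_s$, identifying those that agree almost surely.*

1. *If $k=1$, in particular if the minimizer is unique, then $p_\alpha=\Phi(c_\alpha)\ge1-\alpha/2$ for all $\alpha$.*
2. *If $k=2$, then $p_\alpha\ge1-\alpha$ for all $\alpha$.*
3. *If $k\ge3$, then $p_\alpha<1-\alpha$ for all sufficiently small $\alpha$.*

*Hence $(\star)$ holds if and only if $k\le2$.*

**Theorem 3 (consistency).** *Assume (H). For every $\alpha\in(0,1]$, almost surely,*
$$
\max_K|U_N-\mu|\to0,\qquad \hat\vartheta_N\to\vartheta,\qquad \sup_{x\in\hat S_N}\operatorname{dist}(x,S)\to0 .
$$

Theorem 3 contains Theorem 3.7 of [1] and, when $K$ is a point, Theorem 2.5 of [1].

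When $K$ is a point, Corollary 2 also gives $\beta_N>1-\alpha$ for all large $N$, using only two moments. This strengthens Proposition 2.4 of [1], which gives the lower bound $1-\alpha+O(N^{-1/2})$ under a third-moment assumption. We do not treat the algorithmic part of [1].

### Previous work and what is new

The only earlier argument for $(\star)$ that I know is that of [1, Appendix E.3]. It uses two uniform Berry–Esseen estimates, a uniform law of large numbers and a uniform inversion of quantiles. It then assumes that coverage at each fixed decision implies coverage at a data-dependent decision. That step is invalid.

The form of the limit in Theorem 1 is familiar from related problems.

- Shapiro [3] showed that the rescaled error of the sample-average optimal value converges to the minimum of a Gaussian process over $S$.
- Duchi, Glynn and Namkoong [4] developed the corresponding theory for divergence-based bounds under (H). They obtain exact coverage of the optimal value when the minimizer is unique.
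- Lam [5] calibrated simultaneous guarantees by excursions of a $\chi^2$ process.
- Wu, Zhu and Zhou [6] obtained the constant $c_\alpha$ for a parametric Bayesian CVaR objective.

The route of [3, 4] uses a functional central limit theorem for Lipschitz processes, such as that of Jain and Marcus [7], and differentiability of the optimal-value functional.

The new results here are the coverage formula for APUB, the counterexample, and the criterion $k\le2$. The proof has two simplifications.

1. Coverage is bounded above and below directly by sign conditions on $U_N-\mu$. No optimal-value functional needs to be differentiated.
2. The one substantial uniform estimate follows from a comparison with a sum of Brownian motions. This replaces empirical process theory.

The comparison uses Maurer's replacement argument [8], which extends one of Meir and Zhang. Lemma 6 uses the density argument of Chernozhukov, Chetverikov and Kato [9]. Both arguments are given in full. Lemma 4 combines the classical bootstrap central limit argument [10] with a Lipschitz property of CVaR that is also used in [1].

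The outside inputs to Theorem 1 are the strong law, the finite-dimensional central limit theorems (i.i.d. and Lindeberg), basic facts about convergence in distribution, and the identity $E\max_{[0,1]}b=\sqrt{2/\pi}$ for standard Brownian motion $b$.

## 2. Three lemmas

Translate and rescale so that $K\subset[0,1]^d$. This only multiplies $L$ by a constant. Put $L_i=L(\xi_i)$ and $\ell_N^2=N^{-1}\sum_iL_i^2$. Then $E\ell_N\le\ell$, and $\ell_N\to\ell$ almost surely.

Define
$$
Z_N=\sqrt N(\hat\mu_N-\mu),\qquad Z_N^*=\sqrt N(\mu_N^*-\hat\mu_N),
$$
and let $B_N(x)=\operatorname{CVaR}_\alpha(Z_N^*(x)\mid\xi_1,\dots,\xi_N)$. CVaR commutes with translations and positive scalings, so
$$
W_N:=\sqrt N(U_N-\mu)=Z_N+B_N. \tag{2}
$$

**Lemma 4 (the bootstrap term).** *For $x,y\in K$,*
$$
|B_N(x)|\le\frac{\hat\sigma_N(x)}\alpha,\qquad |B_N(x)-B_N(y)|\le\frac{\ell_N}\alpha\|x-y\|. \tag{3}
$$
*For each fixed $x$, we have $B_N(x)\to c_\alpha\sigma(x)$ almost surely.*

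*Proof.* Formula (1) gives
$$
|\operatorname{CVaR}_\alpha(Y)-\operatorname{CVaR}_\alpha(Y')|\le\alpha^{-1}E|Y-Y'|.
$$
Given the data, $Z_N^*(x)$ is centered with variance $\hat\sigma_N^2(x)$. Likewise, $Z_N^*(x)-Z_N^*(y)$ is centered with variance at most $\ell_N^2\|x-y\|^2$. Cauchy–Schwarz gives (3).

Almost surely, $\hat\sigma_N(x)\to\sigma(x)$ and $N^{-1}\sum_iF(x,\xi_i)^2$ converges. The latter implies $\max_{i\le N}|F(x,\xi_i)|=o(\sqrt N)$. Fix such a data sequence.

Then $Z_N^*(x)$ is a sum of independent centered terms, uniformly bounded by $o(1)$, with total variance tending to $\sigma^2(x)$. By Lindeberg's theorem it converges in law to $\mathcal N(0,\sigma^2(x))$; this is immediate if $\sigma(x)=0$. Its quantile functions therefore converge pointwise to $\sigma(x)\Phi^{-1}$. They are bounded in $L^2(0,1)$, hence uniformly integrable. Integrating over $(1-\alpha,1)$ gives the limit. ∎

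Consistency already follows from (3).

*Proof of Theorem 3.* We have $U_N=\hat\mu_N+B_N/\sqrt N$. By (3) and the strong law, almost surely $U_N\to\mu$ on a countable dense subset of $K$. Also, $U_N$ is Lipschitz with constant $2\ell_N/\alpha$, which is almost surely bounded in $N$. Hence $\Delta_N:=\max_K|U_N-\mu|\to0$.

Now $|\hat\vartheta_N-\vartheta|\le\Delta_N$ and $\hat S_N\subset\{\mu\le\vartheta+2\Delta_N\}$. The compact sets $\{\mu\le\vartheta+t\}$ decrease to $S$ as $t\downarrow0$, so they eventually lie in any neighborhood of $S$. ∎

**Lemma 5 (the sampling term).** *For every $N$ and every $\delta>0$,*
$$
E\sup_{\|x-y\|\le\delta}|Z_N(x)-Z_N(y)|\le4d\,\ell\sqrt{2\delta}.
$$

*Proof.* Let $A=\{(x,y)\in K^2:\|x-y\|\le\delta\}\subset[0,1]^{2d}$. All suprema below range over $A$. For $u=(x,y)$, put $f_i(u)=F(x,\xi_i)-F(y,\xi_i)$.

Take independent standard Brownian motions $b_1,\dots,b_{2d}$, and set
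$$
V(u)=\sqrt{\pi\delta}\,\sum_{j=1}^{2d}b_j(u_j).
$$
Then $E\sup V\le2d\sqrt{2\delta}$. Since $V(u)-V(v)$ is centered normal with variance $\pi\delta\|u-v\|_1$,
$$
|f_i(u)-f_i(v)|\le L_i\min(2\delta,\|u-v\|_1)\le L_i\sqrt{2\delta\|u-v\|_1}=L_i\,E|V(u)-V(v)|. \tag{4}
$$

Take uniform random signs $\varepsilon_i$ and copies $V_i$ of $V$, all independent of each other and of the data. Condition on the data. For any continuous function $h$ on $A$, (4) gives
$$
\begin{aligned}
2E\sup(h+\varepsilon_if_i)
&=\sup_{u,v}\big[h(u)+h(v)+f_i(u)-f_i(v)\big]\\
&\le E\sup_{u,v}\big[h(u)+h(v)+L_i|V_i(u)-V_i(v)|\big]\\
&=E\big[\sup(h+L_iV_i)+\sup(h-L_iV_i)\big]\\
&=2E\sup(h+L_iV_i).
\end{aligned}
$$
The third line uses the symmetry between $u$ and $v$ to drop the absolute value. The fourth uses that $V_i$ and $-V_i$ have the same law.

Apply this inequality to replace $\varepsilon_if_i$ by $L_iV_i$, one index at a time, conditioning on the other summands. Given the data, $\sum_iL_iV_i$ has the law of $\sqrt N\ell_NV$. Averaging over the data therefore yields
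$$
E\sup\sum_i\varepsilon_if_i\le\sqrt N\,\ell\cdot2d\sqrt{2\delta}. \tag{5}
$$

Finally, let $(f_i')$ be an independent copy of $(f_i)$. Jensen's inequality and the symmetry of $f_i-f_i'$ give
$$
E\sup\sum_i(f_i-Ef_i)\le E\sup\sum_i(f_i-f_i')
=E\sup\sum_i\varepsilon_i(f_i-f_i')\le2E\sup\sum_i\varepsilon_if_i .
$$
The set $A$ is invariant under swapping $x$ and $y$, so the left side is $\sqrt N$ times the expectation in the lemma. Now apply (5). ∎

**Lemma 6 (Gaussian maxima).** *Let $X_1,\dots,X_m$ be jointly Gaussian, each standard normal, and let $M=\max_jX_j$. For $c\in\mathbb R$ and $\eta>0$,*
$$
P(c-\eta\le M\le c)\le\eta/\bar\Phi(c).
$$

*Proof.* Delete almost sure duplicates, so that ties have probability zero. Put $\rho_{ij}=EX_iX_j\le1$. For each $j$, the vector $(X_i-\rho_{ij}X_j)_i$ is independent of $X_j$. Splitting according to the maximizing index shows that $M$ has density $\phi H$, where
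$$
H(t)=\sum_jP\big(X_i-\rho_{ij}X_j\le(1-\rho_{ij})t\ \text{ for all }i\big).
$$
The function $H$ is nondecreasing, so $H(c)\bar\Phi(c)\le\int_c^\infty\phi H\le1$. Since $\phi\le1$, the density is at most $1/\bar\Phi(c)$ on $(-\infty,c]$. ∎

## 3. Proof of Theorem 1

Since $U_N=\hat\vartheta_N$ on $\hat S_N$, the coverage event is
$$
\mathcal C_N=\{W_N\ge0\text{ on }\hat S_N\}.
$$
It is measurable, because $\max_{\hat S_N}\mu=\lim_{j\to\infty}\max_K[\mu-j(U_N-\hat\vartheta_N)]$.

For a nonempty finite $T\subset S$, equation (2), Lemma 4 and the multivariate central limit theorem give
$$
R_{N,T}:=\min_{s\in T}\frac{W_N(s)}{\sigma(s)}\ \Longrightarrow\ c_\alpha-M_T. \tag{6}
$$
Here we used that $G$ and $-G$ have the same law.

**Upper bound.** On $\mathcal C_N$, every $s\in S$ satisfies
$$
U_N(s)\ge\hat\vartheta_N\ge\max_{\hat S_N}\mu\ge\mu(s).
$$
Thus $\mathcal C_N\subset\{R_{N,T}\ge0\}$. By (6), $\limsup\beta_N\le P(M_T\le c_\alpha)$. Taking the infimum over $T$ gives $\limsup\beta_N\le p_\alpha$.

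**Lower bound.** Fix $\eta,\delta>0$, and put $\sigma_0=\min_S\sigma>0$. By Lemmas 4 and 5, the oscillation $\omega_N=\sup_{\|x-y\|\le\delta}|W_N(x)-W_N(y)|$ satisfies
$$
E\omega_N\le\gamma(\delta):=4d\,\ell\sqrt{2\delta}+\ell\delta/\alpha .
$$

Choose a finite $T\subset S$ whose open $\delta$-balls cover $S$. By Theorem 3, these balls also cover $\hat S_N$ with probability tending to one. If they do, and if $R_{N,T}>\eta$ and $\omega_N\le\eta\sigma_0$, then $W_N\ge0$ on $\hat S_N$.

Hence (6), Markov's inequality and Lemma 6 give
$$
\liminf\beta_N\ \ge\ P(M_T<c_\alpha-\eta)-\frac{\gamma(\delta)}{\eta\sigma_0}
\ \ge\ p_\alpha-\frac{\eta}{\bar\Phi(c_\alpha)}-\frac{\gamma(\delta)}{\eta\sigma_0}.
$$
Let $\delta\downarrow0$, and then $\eta\downarrow0$. ∎

## 4. When the published statement holds

### Proof of Corollary 2

We need two facts about the normal tail:
$$
\bar\Phi(c_\alpha)\le\frac\alpha2\quad(0<\alpha\le1),\qquad\qquad
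\bar\Phi(c_\alpha)\sim\frac\alpha e\quad(\alpha\downarrow0). \tag{7}
$$

For the first, put $a=\alpha/2\le1/2$. For $0\le t<a$ we have $|z_{a-t}|\ge|z_{a+t}|$, so
$$
\frac d{dt}(z_{a-t}+z_{a+t})=\frac1{\phi(z_{a-t})}-\frac1{\phi(z_{a+t})}\ge0.
$$
Thus $z_{a-t}+z_{a+t}\ge2z_a$. Integrating over $0<t<a$ gives $c_\alpha\ge z_{\alpha/2}$, as required.

For the second, put $z=z_\alpha\to\infty$. The standard expansion $\bar\Phi(z)=\phi(z)\big(z^{-1}-z^{-3}+O(z^{-5})\big)$ gives
$$
c_\alpha=\frac{\phi(z)}{\bar\Phi(z)}=z+z^{-1}+O(z^{-3}),
\qquad
\frac{\bar\Phi(c_\alpha)}{\alpha}\sim e^{-(c_\alpha^2-z^2)/2}\to e^{-1}.
$$

If $k=1$, then $p_\alpha=\Phi(c_\alpha)\ge1-\alpha/2$. If $k=2$, the union bound gives $1-p_\alpha\le2\bar\Phi(c_\alpha)\le\alpha$.

If $k\ge3$, choose three minimizers with distinct standardized costs. Any two of them, $s$ and $t$, have correlation $\rho<1$. So $(G_s+G_t)/2$ has variance less than one, and
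$$
P(G_s>c,\ G_t>c)\le P\big((G_s+G_t)/2>c\big)=o(\bar\Phi(c))\qquad(c\to\infty).
$$
Bonferroni's inequality and (7) now give
$$
1-p_\alpha\ge(3-o(1))\bar\Phi(c_\alpha)=(3/e-o(1))\,\alpha.
$$
Since $3>e$, this exceeds $\alpha$ for all small $\alpha$. ∎

If $K$ is convex and (A) holds, then $S$ is connected. The map $s\mapsto Y_s$ is continuous into $L^2$, so $k$ is either $1$ or $\infty$. For such convex programs, $(\star)$ therefore holds exactly when all minimizers have the same standardized cost.

### An explicit counterexample

Let $K$ be the probability simplex in $\mathbb R^d$. Take $\xi\sim\mathcal N(0,I_d)$ and $F(x,\xi)=\langle x,\xi\rangle$. Then $\mu=0$, and $\sigma(x)=\|x\|\in[d^{-1/2},1]$ on $K$. Assumptions (A), (B) and (C) all hold, with $L=1+\|\xi\|$.

Coverage requires $U_N(e_j)\ge0$ at every vertex $e_j$. These $d$ events are independent, since the $j$th depends only on the $j$th coordinates of the data. By (2), Lemma 4 and the central limit theorem, each has probability tending to $\Phi(c_\alpha)$. Therefore
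$$
\limsup_{N\to\infty}\beta_N\le\Phi(c_\alpha)^d .
$$

At the nominal level $95\%$, we have $c_\alpha\approx2.0627$ and $\Phi(c_\alpha)\approx0.9804$. The bound is below $0.943$ for $d=3$, and below $0.14$ for $d=100$. For every fixed $\alpha$, it tends to zero as $d\to\infty$.

### The valid part of the original argument

Let $0<\alpha<1$, and let $Q_N(x)$ be Efron's percentile bound, the conditional $(1-\alpha)$-quantile of $\mu_N^*(x)$. Appendix E.3 of [1] claims that $(\star)$ follows from
$$
\sup_{x\in K}\big|P(Q_N(x)\ge\mu(x))-(1-\alpha)\big|\to0, \tag{8}
$$
and devotes its remaining five steps to (8). The supremum in (8) is outside the probability, so it does not control a decision chosen from the same data.

Statement (8) itself is true under (H) and $\sigma>0$ on $K$, and it too has a short proof. By compactness, it suffices to consider deterministic points $x_N\to x$ along a subsequence.

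The centered variable $Z_N(x_N)-Z_N(x)$ has variance at most $\ell^2\|x_N-x\|^2$. Hence $Z_N(x_N)\Rightarrow\mathcal N(0,\sigma^2(x))$. Similarly, $Z_N^*(x_N)-Z_N^*(x)$ has conditional variance at most $\ell_N^2\|x_N-x\|^2$. By the proof of Lemma 4, the conditional $(1-\alpha)$-quantile of $Z_N^*(x_N)$ therefore tends almost surely to $z_\alpha\sigma(x)$. Thus
$$
\sqrt N\big(Q_N(x_N)-\mu(x_N)\big)\Longrightarrow\mathcal N\big(z_\alpha\sigma(x),\sigma^2(x)\big).
$$
The limit has no atom and is nonnegative with probability $1-\alpha$. This proves (8).

## 5. Convexity implies (H)

The consistency theorem of [1] assumes only (A). To show that Theorem 3 contains it, we check that (A) implies (H).

Let $O\supset K$ be the open convex set in (A). Choose $r>0$ so that the closed $r$-neighborhood $K_r$ of $K$ lies in $O$. Cover $K_r$ by finitely many closed cubes contained in $O$. Let $\Gamma(\xi)$ be the maximum of $F(\cdot,\xi)$ over their vertices. Then $\Gamma\in L^2$, and convexity gives $F\le\Gamma$ on $K_r$.

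Suppress $\xi$ from the notation. For distinct $x,y\in K$, extend the segment from $x$ to $y$ by length $r$ beyond $y$. Slopes of a convex function are nondecreasing, so
$$
F(y)-F(x)\le\frac{\Gamma-F(y)}r\,\|x-y\|. \tag{9}
$$
Fix $x_0\in K$, and let $D=\operatorname{diam}K$. Taking $y=x_0$ in (9) gives
$$
\Gamma-F(x)\le(1+D/r)\big(\Gamma-F(x_0)\big)\qquad\text{for every }x\in K.
$$
Substituting this bound into (9) proves (H), with
$$
L=r^{-1}(1+D/r)\big(\Gamma-F(x_0)\big)\in L^2. \qquad ∎
$$

## References

1. S. Liu, M. Gao and J. Hu, *Minimizing upper confidence bounds: a data-driven framework for stochastic programming*, ICML 2026; arXiv:2403.08966. Numbering refers to the ICML version.
2. R. T. Rockafellar and S. Uryasev, *Conditional value-at-risk for general loss distributions*, Journal of Banking & Finance 26 (2002).
3. A. Shapiro, *Asymptotic analysis of stochastic programs*, Annals of Operations Research 30 (1991).
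4. J. C. Duchi, P. W. Glynn and H. Namkoong, *Statistics of robust optimization: a generalized empirical likelihood approach*, Mathematics of Operations Research 46 (2021); arXiv:1610.03425.
5. H. Lam, *Recovering best statistical guarantees via the empirical divergence-based distributionally robust optimization*, Operations Research 67 (2019); arXiv:1605.09349.
6. D. Wu, H. Zhu and E. Zhou, *A Bayesian risk approach to data-driven stochastic optimization: formulations and asymptotics*, SIAM Journal on Optimization 28 (2018); arXiv:1609.08665.
7. N. C. Jain and M. B. Marcus, *Central limit theorems for $C(S)$-valued random variables*, Journal of Functional Analysis 19 (1975).
8. A. Maurer, *A vector-contraction inequality for Rademacher complexities*, Algorithmic Learning Theory (2016); arXiv:1605.00251.
9. V. Chernozhukov, D. Chetverikov and K. Kato, *Comparison and anti-concentration bounds for maxima of Gaussian random vectors*, Probability Theory and Related Fields 162 (2015); arXiv:1301.4807.
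10. P. J. Bickel and D. A. Freedman, *Some asymptotic theory for the bootstrap*, Annals of Statistics 9 (1981).
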